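\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\q}{\hspace*{\fill}\mbox{\bf Q.E.D.}}
\newcommand{\T}{\mathcal T}
\newcommand{\BB}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\Ult}{\operatorname{Ult}}
\newcommand{\dd}{\ddagger}
\title{Woodin cardinals, ccc forcing and $\boldsymbol\delta^1_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
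If every set has a sharp, then ccc forcing cannot change the second uniform
indiscernible $u_2=\boldsymbol\delta^1_2$. We show that sharps for reals do not
suffice for this. From one Woodin cardinal we obtain a model in which, for every
$\alpha<\omega_2$, some ccc forcing makes $u_2>\alpha$ while every real still has a
sharp, and even a sharp for an inner model with two measurable cardinals. Conversely,
any such change of $u_2$ by proper forcing yields an inner model with a Woodin
cardinal. The consistency strength is thus exactly one Woodin cardinal.
\end{abstract}

\section{Introduction}

Our starting point is a theorem of Foreman and Magidor \cite{FM}, in the local form
due to Schlicht \cite{Sc}.

\begin{theorem}\label{fm}
Let $\PP$ be a reasonable forcing of infinite cardinality $\kappa$, and suppose that
every subset of $\kappa$ has a sharp. Then $\PP$ does not change $u_2$.
\end{theorem}

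When every real has a sharp, the second uniform indiscernible is
\[
u_2=\sup\{(\omega_1^V)^{+L[x]} : x\in\mathbb R\}.
\]
It equals $\boldsymbol\delta^1_2$, the supremum of the lengths of the
$\boldsymbol\Delta^1_2$ prewellorderings of the reals, and it is at most $\omega_2$. We
abbreviate $(\omega_1^V)^{+L[x]}$ by $\omega_1^{+L[x]}$. A forcing is {\em reasonable}
if for every uncountable ordinal $\theta$ the ground model's countable subsets of
$\theta$ remain stationary in $[\theta]^\omega$. Proper forcings, and so ccc forcings,
are reasonable.

We write $z^\dd$ for the sharp of the minimal inner model that contains the real $z$
and has two measurable cardinals. The relation ``$y=z^\dd$'' is $\Pi^1_2$, and $z$ and
$z^\#$ are recursive in $z^\dd$. If $z^\dd$ exists then so does $r^\dd$, for every real
$r\in L[z]$ and for every real $r\in L[z][h]$ with $h$ Cohen generic over $L[z^\dd]$.

Forcings that are not reasonable can move $u_2$. Claverie and Schindler \cite{CS}
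proved:

\begin{theorem}
If the nonstationary ideal on $\omega_1$ is precipitous and every set has a sharp, then
some stationary set preserving forcing increases $u_2$.
\end{theorem}

Fuchs and Schindler \cite{FS} showed that, if $0^\P$ does not exist, a forcing which
preserves $\omega_1$ and sharps for reals can increase $u_2$ only when $\omega_1$ is
measurable in the core model $K$. The extreme case $u_2=\omega_2$ follows from the
saturation of the nonstationary ideal together with a measurable cardinal (Woodin
\cite{Wo}), and it implies an inner model with a strong cardinal (Steel and Welch
\cite{SW}).

Welch's analysis of the $\Delta^1_3$-degrees \cite{We} assumes sharps only for reals. It
rests on Steel's theorem that $K$ computes the uniform indiscernibles correctly, applied
in inner models with measurable cardinals, one real at a time. Since $u_2$ is defined
from sharps of reals alone, one might expect that hypothesis to suffice in
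Theorem~\ref{fm} as well:

{\em Conjecture 1}\ \ If every real has a sharp both before and after a ccc forcing,
then the forcing does not change $u_2$.

This is false, and $u_2$ can be pushed past any ordinal below $\omega_2$.

\begin{theorem}\label{main}
Suppose there is a Woodin cardinal. Then some inner model has a generic extension
satisfying the following: {\rm CH} holds, $z^\dd$ exists for every real $z$, and for
every $\alpha<\omega_2$ there is a ccc forcing of cardinality $\omega_1$ which forces
\[
\text{``$z^\dd$ exists for every real $z$, and $u_2>\alpha$''.}
\]
\end{theorem}

Under CH we have $u_2<\omega_2$, so taking $\alpha=u_2$ refutes Conjecture 1. The large
cardinal hypothesis cannot be lowered:

\begin{theorem}\label{lower}
Let $G$ be generic for a reasonable forcing. Suppose that every real of $V[G]$ belongs
to an inner model with two measurable cardinals, and that $u_2^{V[G]}>u_2^V$. Then
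$V[G]$ has an inner model with a Woodin cardinal.
\end{theorem}

\begin{corollary}
The following are equiconsistent over {\rm ZFC}.
\begin{enumerate}
\item[(i)] There is a Woodin cardinal.
\item[(ii)] Some proper forcing increases $u_2$ and forces that $z^\dd$ exists for
every real $z$.
\item[(iii)] {\rm CH} holds, and for every $\alpha<\omega_2$ some ccc forcing of
cardinality $\omega_1$ forces that $u_2>\alpha$ and that $z^\dd$ exists for every real
$z$.
\end{enumerate}
\end{corollary}

These results stop short of what one would most like, a model of $u_2=\omega_2$ with
sharps from a single Woodin cardinal. Our forcing preserves CH, and we do not know how
to iterate it $\omega_2$ times. Nor do they settle the conjecture of \cite{We} on
minimal upper bounds.

The premice and iteration trees are those of Mitchell and Steel \cite{MiSt}; see also
\cite{St2}. The forcing is Woodin's extender algebra, formed from a thin family of
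extenders that depends on $\alpha$. The algebra, its variants for subfamilies of
extenders, and the genericity iteration are all due to Woodin (see \cite[\S7.2]{St2}
and \cite{Fa}). Boundedness arguments for iterations appear in \cite{Wo} and \cite{Hj}.
The point added here is Lemma~\ref{bound}: if an iteration uses only extenders that
cohere with a wellordering $A$, then the image of $A$ is bounded by a tree that depends
only on the starting model and one ordinal, however complicated the objects being made
generic.

We prove Theorem~\ref{lower} first. It combines Steel's computation with the hull
argument of \cite{FM}. The rest of the paper is the proof of Theorem~\ref{main}.

\section{}

For Theorem~\ref{lower} we use the following, which is established in the proof of
\cite[7.9]{St1}; see also the discussion of that theorem in \cite{We}.

\begin{theorem}[Steel]\label{steel}
Suppose that $\kappa<\Omega$ are measurable and that there is no inner model with a
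Woodin cardinal. Then for every real $x$ there is a bounded subset $a$ of $\kappa$ in
$K$ with $\kappa^{+L[x]}<\kappa^{+L[a]}$.
\end{theorem}

We also use some standard facts from \cite{St1} and \cite{JS}, valid when there is no
inner model with a Woodin cardinal.
\begin{itemize}
\item $K$ exists, is iterable, is unchanged by set forcing, and computes successors of
singular cardinals correctly. Measurable cardinals are measurable in $K$, by extenders
on its sequence.
\item Let $Q$ be the initial segment of $K$, or of the core model of an inner model, at
one of its successor cardinals. Then $Q$ is iterable in $V$, and so is every premouse
elementarily embeddable in $Q$. An iteration tree on such a premouse has at most one
cofinal wellfounded branch.
\item If $\theta>|Q|$ is regular and is a successor cardinal of $K$, then the
coiteration of $Q$ with $K|\theta$ embeds $Q$ elementarily into an initial segment of an
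iterate of $K|\theta$.
\end{itemize}
Finally we use the Kunen--Martin theorem, applied to the Shoenfield tree
\cite[2G.2]{Mo}: a wellfounded $\Sigma^1_2(z)$ relation has rank less than
$\omega_1^{+L[z]}$.

{\bf Proof of Theorem~\ref{lower}: } Work in $V[G]$, and suppose that there is no inner
model with a Woodin cardinal. Note that $\omega_1=\omega_1^V$. Given a real $x$, we find
a real $z\in V$ with $\omega_1^{+L[x]}<\omega_1^{+L[z]}$. This shows that
$u_2^{V[G]}=u_2^V$.

Let $N$ be an inner model containing $x$, with measurable cardinals $\kappa<\Omega$.
Let $a\in K^N$ be given by Theorem~\ref{steel} in $N$. Let $R$ be an active level of
$K^N$ whose top extender has critical point $\kappa$. Let $Q$ be the initial segment of
$K^N$ at one of its successor cardinals above $R$. Let $\theta$ be the successor of a
large singular cardinal, and coiterate $Q$ with $K|\theta$.

As the forcing is reasonable, there is a countable $Y\prec H_\chi$, for large $\chi$,
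such that $Y\cap\theta\in V$ and $Y$ contains $x$, $a$, $(x,a)^\#$, $R$, $Q$, $K|\theta$
and the coiteration. Write bars for images under the transitive collapse of $Y$, and
$\bar K$ for the image of $K|\theta$. Since $K|\theta\in V$ and $Y\cap\theta\in V$, we
have $\bar K\in V$. Let $z\in V$ be a real coding $\bar K$.

The collapse of $(x,a)^\#$ is the true $(x,\bar a)^\#$. Both $\kappa$ for $L[x,a]$ and
$\omega_1$ for $L[x,\bar a]$ are indiscernibles. Hence
\begin{equation}\label{one}
\omega_1^{+L[x]}<\omega_1^{+L[\bar a]}.
\end{equation}

Let $S$ be the set of countable active premice that embed elementarily into an initial
segment of the last model of a countable iteration tree on $\bar K$. This set is
$\Sigma^1_2(z)$ in the codes. The collapsed coiteration shows that $\bar R\in S$. By
uniqueness of branches, every tree on $\bar K$ with wellfounded models follows the
iteration strategy of $\bar K$. So each $P\in S$ can be iterated linearly by its top
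extender. Write $P_\xi$ for the iterates and $i_{\xi,\xi'}$ for the maps.

Consider triples $(P,\xi,\beta)$ with $P\in S$, $\xi<\omega_1$ and $\beta$ an ordinal of
$P_\xi$. Put
\[
(P,\xi',\beta')\prec(P,\xi,\beta)\iff \xi\le\xi'\ \text{ and }\
\beta'<i_{\xi,\xi'}(\beta).
\]
This relation is $\Sigma^1_2(z)$ in the codes, and it is wellfounded because the
iterates are. By induction, the rank of $(P,\xi,\beta)$ is at least
$i_{\xi,\omega_1}(\beta)$. So the height of $\bar R_{\omega_1}$ is less than
$\omega_1^{+L[z]}$.

The top extender of $\bar R_{\omega_1}$ has critical point $\omega_1$. Iterating it
through all the ordinals leaves behind an inner model that contains $\bar a$, and whose
subsets of $\omega_1$ all lie in $\bar R_{\omega_1}$. So $\omega_1^{+L[\bar a]}$ is at
most the height of $\bar R_{\omega_1}$. With (\ref{one}) this gives
$\omega_1^{+L[x]}<\omega_1^{+L[z]}$. \q

From now on we assume that there is a Woodin cardinal. In particular $z^\dd$ exists for
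every real $z$, and every subset of $\omega_1$ has a sharp.

For a normal iteration tree $\T$ we write $M_\eta$ for its models, $E_\eta$ for its
extenders, and $\nu_\eta$ for the natural length $\nu(E_\eta)$. If $\T$ has limit
length, then $\delta(\T)$ is the supremum of the indices $\lh(E_\eta)$, and $M(\T)$ is
the common part of the models below $\delta(\T)$. The direct limit along a branch $b$ is
$M_b$, and $b$ is called wellfounded if $M_b$ is. A {\em putative} tree is allowed to
have an illfounded last model.

Let $W$ be the $1$-small proper class premouse of \cite[\S11]{MiSt}, and let $\delta$ be
its Woodin cardinal. Put $\theta=\delta^{++W}$. We use three facts, for which see
\cite[\S\S6, 11, 12]{MiSt}, \cite{MaSt} and \cite[\S6]{St2}.
\begin{enumerate}
\item[(A)] The Woodinness of $\delta$ is witnessed by extenders on the $W$-sequence.
There are no extenders on the sequence above $\delta$. No $\gamma<\delta$ is Woodin in
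$L_\delta[W|\gamma]$.
\item[(B)] Let $M$ be countable and elementarily embeddable in $W|\theta$. Let $\T$ be a
countable putative normal tree on $M$ such that, for each limit $\lambda<\lh(\T)$, the
branch $[0,\lambda)_T$ is the only cofinal wellfounded branch of $\T\rest\lambda$. Then
$\T$ has a wellfounded last model or, if its length is a limit, a cofinal wellfounded
branch.
\item[(C)] If $b\ne c$ are cofinal branches of a normal tree $\T$, and
$X\subseteq\delta(\T)$ belongs to the wellfounded parts of both $M_b$ and $M_c$, then in
$M(\T)$ some $\kappa<\delta(\T)$ is $X$-strong up to $\delta(\T)$.
\end{enumerate}

Fix an ordinal $\alpha$ with $\delta\le\alpha<\delta^{+W}$, and a wellordering $A\in W$
of $\delta$ of type $\alpha$. By G\"odel pairing we regard $A$ as a subset of $\delta$.
Thus for a cardinal $\nu$ of $W$, the set $A\cap\nu$ is the restriction of the ordering
to $\nu$.

\begin{definition}
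An extender $E$ on the $W$-sequence, with critical point $\kappa$, is {\em coherent} if
$\nu=\nu(E)$ is an inaccessible cardinal of $W$ above $\kappa$ and
$i_E(A\cap\kappa)\cap\nu=A\cap\nu$.
\end{definition}

Consider the propositional formulas in $W|\delta$ built from variables $v_\iota$
($\iota<\delta$) by negation and by disjunctions of length less than $\delta$. A set
$B\subseteq\delta$ gives the valuation in which $v_\iota$ is true iff $\iota\in B$.

\begin{definition}
Let $E$ be coherent, with critical point $\kappa$. Let
$\vec\varphi=\langle\varphi_\iota:\iota<\kappa\rangle\in W$ be a sequence of formulas in
$W|\kappa$ such that $\psi=i_E(\vec\varphi)(\kappa)$ belongs to $W|\nu(E)$. Then
\[
\psi\ \rightarrow\ \bigvee_{\iota<\kappa}\varphi_\iota
\]
is an {\em axiom induced by $E$}. We let $\BB$ be the Lindenbaum algebra, formed in $W$,
of the formulas modulo provability from all these axioms.
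\end{definition}

Whether $B$ satisfies the axioms induced by $E$ depends only on $B\cap\nu(E)$.

Fix a countable elementary substructure of $W|\theta$ containing $A$. Let $\bar M$ be
its transitive collapse, and let $x$ be a real coding $\bar M$ together with the image
of $A$. If $M$ is an iterate of $\bar M$, we write $\delta^M$, $A^M$ and $\BB^M$ for the
images of $\delta$, $A$ and $\BB$. Coherence and the axioms are understood in the sense
of $M$.

\begin{lemma}[Woodin]\label{algebra}
$\BB$ has the $\delta$-chain condition in $W$. If $M$ is a wellfounded nondropping
iterate of $\bar M$ and $B\subseteq\delta^M$ satisfies all the axioms of $M$, then the
formulas true of $B$ form an $M$-generic filter on $\BB^M$, and the generic extension is
$M[B]$.
\end{lemma}

\pf Suppose $\langle\varphi_\iota:\iota<\delta\rangle$ lists an antichain. By (A), some
$\kappa$ is strong up to $\delta$ for both this sequence and $A$. Choose a witnessing
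extender $E$ on the sequence with $\nu(E)$ inaccessible and
$\varphi_\kappa\in W|\nu(E)$. Then $E$ is coherent, and it induces the axiom
$\varphi_\kappa\rightarrow\bigvee_{\iota<\kappa}\varphi_\iota$. This is a contradiction.

It follows that the disjunction of a maximal antichain of $\BB^M$ is a formula of $M$
provable from the axioms. So $B$ satisfies it, and hence satisfies one of its
disjuncts. \q

We now isolate a $\Pi^1_1$ class of trees to which (B) applies. We write $o(M)$ for the
ordinal height of $M$.

\begin{definition}\label{safe}
A countable normal tree $\T$ on $\bar M$ is {\em safe} if its models are wellfounded,
each $E_\eta$ is coherent in $M_\eta$, and for each limit $\lambda<\lh(\T)$:
\begin{enumerate}
\item[(i)] $\delta(\T\rest\lambda)<\delta^{M_\lambda}$;
\item[(ii)] no cofinal branch $c\neq[0,\lambda)_T$ of $\T\rest\lambda$ is wellfounded
with $o(M_c)\le o(M_\lambda)$.
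\end{enumerate}
\end{definition}

Being a code for a safe tree is $\Pi^1_1(x)$. In a safe tree $\nu_\eta$ is inaccessible
in $M_\eta$, so the $\nu_\eta$ increase strictly and there are no drops. If $\T$ has
limit length, then $\delta(\T)=\sup_\eta\nu_\eta$, and $\delta(\T)\le\delta^{M_b}$ for
every cofinal wellfounded branch $b$. For such $\T$ we put
\[
A(\T)=\bigcup_{\eta<\lh(\T)}(A^{M_\eta}\cap\nu_\eta).
\]

\begin{lemma}\label{basic}
Let $\T$ be safe.
\begin{enumerate}
\item[(i)] If $\eta<\zeta<\lh(\T)$, then
$A^{M_\zeta}\cap\nu_\eta=A^{M_\eta}\cap\nu_\eta$.
\item[(ii)] If $\T$ has limit length, and $b$ is a cofinal wellfounded branch with
$\delta(\T)<\delta^{M_b}$, then no other cofinal wellfounded branch $c$ has
$o(M_c)\ge o(M_b)$.
\item[(iii)] If $\T$ has successor length, then every putative normal extension of $\T$
by one coherent extender is safe.
\item[(iv)] If $\T$ has limit length, then it has a cofinal wellfounded branch. For each
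such branch $b$ we have $A(\T)=A^{M_b}\cap\delta(\T)$. In particular $A(\T)$ is a
wellordering.
\end{enumerate}
\end{lemma}

\pf (i) We argue by induction on $\zeta$. Suppose $M_{\zeta+1}=\Ult(M_\rho,E_\zeta)$,
and let $\kappa=\crit(E_\zeta)$, so that $\kappa<\nu_\rho$. By induction
$A^{M_\rho}\cap\kappa=A^{M_\zeta}\cap\kappa$. As $E_\zeta$ is coherent in $M_\zeta$,
\[
A^{M_{\zeta+1}}\cap\nu_\zeta
 =i_{E_\zeta}(A^{M_\zeta}\cap\kappa)\cap\nu_\zeta
 =A^{M_\zeta}\cap\nu_\zeta .
\]
For the limit step, note that if $\rho+1$ lies on a branch, then the branch embedding
from $M_{\rho+1}$ onwards has critical point at least $\nu_\rho$.

(ii) By (A) and elementarity, some $X\subseteq\delta(\T)$ in $L_{o(M_b)}[M(\T)]$
witnesses that $\delta(\T)$ is not Woodin. If $o(M_c)\ge o(M_b)$, then $X$ belongs to
both $M_b$ and $M_c$. This contradicts (C).

(iii), (iv) By (ii) and Definition~\ref{safe}, for each limit $\lambda<\lh(\T)$ the
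branch $[0,\lambda)_T$ is the only cofinal wellfounded branch of $\T\rest\lambda$. So
(B) applies. The equation in (iv) follows as in the limit step of (i). \q

A tree $\T$ of limit length may have many cofinal wellfounded branches $b$, and the
heights $o(M_b)$ need not be bounded in terms of $x$ and $\delta(\T)$. But by
Lemma~\ref{basic}(iv) all these branches have the same effect on $A$ below $\delta(\T)$.
This is what makes the next lemma possible.

Fix linear orderings $<_w$ of $\omega$, recursive in $(w,x)$ uniformly, such that $w$
codes a safe tree of successor length iff $<_w$ is a wellordering. Say that a safe tree
$\T$ of limit length is {\em $\gamma$-certified} if each $\T\rest(\eta+1)$ has a code
$w$ with $\otp(<_w)<\gamma$.

\begin{lemma}\label{bound}
For each infinite ordinal $\gamma$ there is a wellfounded tree $U_\gamma$ on
$\omega\times\gamma$, belonging to $L_{\gamma+\omega}[x]$, such that
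$\otp(A(\T))\le\rank(U_\gamma)$ for every $\gamma$-certified $\T$.
\end{lemma}

\pf Let $U_\gamma$ be the tree of attempts to construct the following simultaneously.
\begin{enumerate}
\item[(a)] A real coding a system $\T$ of models and extenders, indexed by a linear
ordering with no last element, which obeys the first-order rules for a normal tree on
$\bar M$. The code includes the relation $A(\T)$.
\item[(b)] For each node of $\T$, a code $w$ for the initial segment of $\T$ that ends
at that node, together with an order-preserving map from $<_w$ into $\gamma$.
\item[(c)] An infinite descending sequence in $A(\T)$.
\end{enumerate}
Apart from the maps into $\gamma$, the requirements in (a) and (b) are $\Sigma^1_1(x)$.
We make them closed by adding witnesses. In (c) the $k$-th term is chosen at level $k$,
subject only to the condition that the sequence so far does not contradict the part of
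the code built so far. Clearly $U_\gamma\in L_{\gamma+\omega}[x]$.

Suppose $U_\gamma$ had an infinite branch. By (b), every initial segment of $\T$ with a
last node is a safe tree. So $\T$ is a safe tree of limit length. Then (c) contradicts
Lemma~\ref{basic}(iv). Thus $U_\gamma$ is wellfounded.

Now let $\T$ be $\gamma$-certified, and fix data for it as in (a) and (b). A descending
sequence of length $k$ in $A(\T)$, together with the first $k$ levels of these data, is
a node of $U_\gamma$ at level $k$. This embeds the tree of finite descending sequences
in $A(\T)$ into $U_\gamma$. The former tree has rank $\otp(A(\T))$. \q

We next build a tree which makes generic both $x$ and a record of the tree itself.

\begin{lemma}\label{generic}
There are a safe tree $\T$ of limit length, a cofinal wellfounded branch $b$ of $\T$, a
set $B\subseteq\delta(\T)$ and reals $z_\eta$ for $\eta<\lh(\T)$, such that:
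\begin{enumerate}
\item[(i)] $\delta^{M_b}=\delta(\T)$, and $B$ satisfies all the axioms of $M_b$;
\item[(ii)] for each $\eta$, the real $z_\eta$ codes $x$, the tree $\T\rest(\eta+1)$
with its models, and $B\cap\sup_{\zeta<\eta}\nu_\zeta$;
\item[(iii)] each $z_\eta^\dd$ belongs to $M_b[B]$.
\end{enumerate}
\end{lemma}

\pf We construct $\T$ by recursion, with $M_0=\bar M$. The set $B$ is written in blocks
of length $\omega$, one at each stage, and is empty outside the blocks.

Suppose that $\T\rest(\eta+1)$ has been defined and is safe. Let $\beta_\eta$ be the
least ordinal that is at least $\nu_\zeta$ and at least $\beta_\zeta+\omega$ for all
$\zeta<\eta$. Since the $\nu_\zeta$ are increasing inaccessibles, $\beta_\eta$ exceeds
$\sup_{\zeta<\eta}\nu_\zeta$ by at most $\omega$. Hence
$\beta_\eta+\omega<\delta^{M_\eta}$; at limit $\eta$ this uses
Definition~\ref{safe}(i). Choose a real $z_\eta$ coding $x$, $\T\rest(\eta+1)$ and the
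blocks written so far. Write $z_\eta^\dd$ on the interval
$[\beta_\eta,\beta_\eta+\omega)$. Let $B_\eta$ be the set written up to this point.

The set $B_\eta$ is not generic over $M_\eta$, because $z_\eta$ codes the ordinal
$o(M_\eta)$. By Lemma~\ref{algebra}, some coherent extender of $M_\eta$ induces an axiom
that is false of $B_\eta$. Let $E_\eta$ be the one with least index. Later blocks lie
above $\nu_\eta$, so $B_\zeta\cap\nu_\eta=B_\eta\cap\nu_\eta$ for $\zeta>\eta$.

We check that the indices increase. Suppose $\zeta<\eta$ and
$\lh(E_\eta)\le\lh(E_\zeta)$. Then $\lh(E_\eta)<\lh(E_\zeta)$, since $\lh(E_\zeta)$ is a
cardinal of $M_\eta$. So $E_\eta$ is on the sequence of $M_\zeta$, and
$\nu_\eta\le\nu_\zeta$. The models $M_\zeta$ and $M_\eta$ agree below $\lh(E_\zeta)$,
and their images of $A$ agree below $\nu_\zeta$ by Lemma~\ref{basic}(i). Hence $E_\eta$
is coherent in $M_\zeta$ and induces there the same axiom, which is false of $B_\zeta$.
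This contradicts the choice of $E_\zeta$.

We may therefore apply $E_\eta$ by the rules for normal trees. The extended tree is safe
by Lemma~\ref{basic}(iii).

At a countable limit $\lambda$, the tree $\T\rest\lambda$ has a cofinal wellfounded
branch by Lemma~\ref{basic}(iv). If some such branch $b$ has
$\delta^{M_b}=\delta(\T\rest\lambda)$, we stop. Otherwise choose such a branch $b$ with
$o(M_b)$ least. By Lemma~\ref{basic}(ii) it is the only one. We put $[0,\lambda)_T=b$,
and the tree remains safe.

{\em Claim}\ \ The construction stops at a countable stage.

\pf Suppose not. Then we have a tree $\T$ of length $\omega_1$ and a set
$B=\bigcup_\eta B_\eta\subseteq\omega_1$. Let $\pi:H\to H_\chi$ be elementary, with $H$
countable and transitive, and with $\T$, $B$ and $\T^\#$ in the range of $\pi$. Let
$\xi=\crit(\pi)$. Then $\pi(\T\rest\xi)=\T$, $\pi(B\cap\xi)=B$ and
$\delta(\T\rest\xi)=\xi$. Also $H$ contains the true $(\T\rest\xi)^\#$.

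Let $b=[0,\xi)_T$. Since $\xi<\delta^{M_b}$, some level $L_\gamma[M(\T\rest\xi)]$ with
$\gamma<o(M_b)$ contains a witness that $\xi$ is not Woodin. The least such $\gamma$ is
below $\xi^{+L[\T\rest\xi]}$, so it lies in $H$. By (C), $b$ is the only cofinal branch
of $\T\rest\xi$ whose model has $\gamma$ in its wellfounded part. The existence of such
a branch is $\Sigma^1_1$ in codes for $\T\rest\xi$ and $\gamma$. So $b\in H[g]$ for
every $g\subseteq\Col(\omega,\gamma)$ generic over $H$, and hence $b\in H$.

Thus $c=\pi(b)$ is a cofinal branch of $\T$, with $\xi\in c$ and $\pi(M_\xi)=M_c$. Each
element of $M_\xi$ comes from an earlier model on $b$, and $\pi$ fixes these models
pointwise. So $\pi\rest M_\xi$ is the branch embedding $i_{\xi,c}$. Let $\eta+1$ be the
successor of $\xi$ in $c$. Then $\crit(E_\eta)=\xi$, and
$\crit(i_{\eta+1,c})\ge\nu_\eta$.

By the choice of $E_\eta$ there is a sequence
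$\vec\varphi=\langle\varphi_\iota:\iota<\xi\rangle$ in $M_\eta$ such that the formula
$\psi=i_{E_\eta}(\vec\varphi)(\xi)$ lies in $M_\eta|\nu_\eta$ and is true of $B$, while
every $\varphi_\iota$ is false of $B$. The models $M_\eta$ and $M_\xi$ have the same
subsets of $\xi$, so $\vec\varphi\in M_\xi\subseteq H$. Moreover
\[
\pi(\vec\varphi)(\xi)=i_{\xi,c}(\vec\varphi)(\xi)=i_{\eta+1,c}(\psi)=\psi .
\]
But $H$ satisfies that every term of $\vec\varphi$ is false of $B\cap\xi$. By
elementarity every term of $\pi(\vec\varphi)$ is false of $B$. This is a contradiction.
\hspace*{\fill}\mbox{\bf Q.E.D.(Claim)}

Let $\T$ and $b$ be the tree and branch at which we stop, and let
$B=\bigcup_\eta B_\eta$. A coherent extender $E$ of $M_b$ has index less than
$\nu_\eta$ for some $\eta$, because $\delta^{M_b}=\delta(\T)$. It is then a coherent
extender of $M_\eta$, with index less than that of $E_\eta$. So its axioms are true of
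$B_\eta$, and hence of $B$. This proves (i). Clauses (ii) and (iii) hold by
construction. \q

\begin{lemma}\label{condition}
Some condition $p\in\BB$ forces the following over $W$:
\begin{enumerate}
\item[(i)] $\delta=\omega_1$;
\item[(ii)] every real belongs to $L[z]$ for some real $z$ such that $z^\dd$ exists;
\item[(iii)] for some real $r$, the model $L[r]$ contains a wellfounded tree on
$\omega\times\delta$ of rank at least $\otp(A)$.
\end{enumerate}
\end{lemma}

\pf Take $\T$, $b$, $B$ and the $z_\eta$ from Lemma~\ref{generic}. Put $M=M_b$ and
$\delta'=\delta^M=\delta(\T)$. By Lemma~\ref{algebra}, $M[B]$ is a generic extension of
$M$, so it satisfies ${\rm ZFC}^-$, and $\delta'$ is regular in it. We verify
(i)--(iii) in $M[B]$, with $\delta'$ and $A^M$ in place of $\delta$ and $A$.

The real $z_\eta\in M[B]$ codes $M_\eta$, and so it makes $\nu_\eta$ countable. Hence
$\delta'=\omega_1^{M[B]}$, which is (i).

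By (A), $M[B]$ is constructed from $M|\delta'$ and $B$. Since $\delta'$ is regular in
$M[B]$, condensation shows that each real of $M[B]$ lies in
$L_{\delta'}[M|\gamma,B\cap\gamma]$ for some $\gamma<\delta'$. By
Lemma~\ref{generic}(ii), it therefore lies in $L_{\delta'}[z_\eta]$ for some $\eta$. The
real $z_\eta^\dd$ belongs to $M[B]$, and the $\Pi^1_2$ statement that identifies it is
downward absolute to $M[B]$. This gives (ii).

Each $\T\rest(\eta+1)$ has a code $w$ in $M[B]$, and $x\in M[B]$. For such a code,
$\otp(<_w)<\omega_1^{M[B]}=\delta'$. So $\T$ is $\delta'$-certified. By
Lemma~\ref{basic}(iv) we have $A^M=A(\T)$, and by Lemma~\ref{bound},
\[
\otp(A^M)\le\rank(U_{\delta'}).
\]
The tree $U_{\delta'}$ belongs to $L_{\delta'+\omega}[x]$, and $M[B]$ computes its rank
correctly. So (iii) holds with $r=x$.

Thus some condition of $\BB^M$ forces (i)--(iii) over $M$. By elementarity the same is
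true of $\bar M$, and hence of $W|\theta$. If $G\subseteq\BB$ is generic over $W$, then
$(W|\theta)[G]$ and $W[G]$ have the same subsets of $\delta$. So (i)--(iii) pass from
the former model to the latter. \q

{\bf Proof of Theorem~\ref{main}: } Let $H\subseteq\Col(\omega,{<}\delta)$ be generic
over $W$. In $W[H]$ we have CH, $\omega_1=\delta$ and $\omega_2=\delta^{+W}$. Since
$\delta$ is a limit of measurable cardinals of $W$, and every real of $W[H]$ is generic
over $W$ for a forcing of size less than $\delta$, the real $z^\dd$ exists in $W[H]$ for
every real $z$.

Let $\alpha<\delta^{+W}$. We may assume that $\alpha\geq\delta$. Form $\BB$ from a
wellordering $A\in W$ of $\delta$ of type $\alpha$, and let $\PP$ be the part of $\BB$
below the condition $p$ of Lemma~\ref{condition}. In $W$ the forcing $\PP$ has size at
most $\delta$ and the $\delta$-chain condition, and $\Col(\omega,{<}\delta)$ is
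$\delta$-Knaster. So their product has the $\delta$-chain condition. Hence $\PP$ is ccc
in $W[H]$, and it has cardinality at most $\omega_1$ there.

Let $G\subseteq\PP$ be generic over $W[H]$, so that $W[H][G]=W[G][H]$. In $W[G]$ we have
$\delta=\omega_1$, and $\Col(\omega,{<}\delta)$ is a finite support product of countable
forcings. So each real of $W[G][H]$ has a hereditarily countable name in $W[G]$. It
therefore belongs to $L[z][h]$, where $z\in W[G]$ is a real and $h$ is Cohen generic
over $W[G]$. By Lemma~\ref{condition}(ii), $z^\dd$ exists in $W[G]$. It follows that
$s^\dd$ exists for every real $s$ of $W[G][H]$.

Finally take $r$ as in Lemma~\ref{condition}(iii). A wellfounded tree on
$\omega\times\delta$ in $L[r]$ has rank less than $\delta^{+L[r]}$. So in $W[H][G]$,
\[
\alpha<\omega_1^{+L[r]}\le u_2 .
\]
\q

We close with two remarks. First, up to Lemma~\ref{condition} the only properties of
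$z^\dd$ that were used are that it exists for every real of $V$, that it computes $z$,
and that it has a $\Pi^1_2$ definition. So that lemma holds for any operator with these
properties, for example the sharp for an inner model with a given finite number of
strong cardinals.

Second, coherence is needed only in order to pass a prescribed $\alpha$. Without it the
image of $A$ would depend on the final branch $b$, and the proof of Lemma~\ref{bound}
would fail. To reach $u_2=\omega_2$ one would have to combine the algebras for
$\omega_2$ many values of $\alpha$, while providing sharps for the reals that appear at
limit stages. We have not been able to do this.

\end{document}
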